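\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Borel Measurable Hahn-Mazurkiewicz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dud\'ak and Vejnar showed that a continuous mapping of the unit interval onto a Peano continuum can be chosen as a Borel measurable function of the continuum. We give a short, self-contained proof by successive approximation in the space of paths in the Hilbert cube. It uses neither a selection theorem nor the classical Hahn-Mazurkiewicz theorem. The choice it produces is $F_\sigma$-measurable, and no continuous choice exists. We also give short proofs of the two companion results, on images of the Cantor set and on arcs in Peano continua.
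\end{abstract}

\section{Introduction}

When an existence theorem involves a parameter, one may ask how regularly the object it provides can depend on that parameter. A common approach is to take a known construction and make each of its choices measurably. This can be laborious, because all the auxiliary objects have to be chosen measurably as well.

The theorem of Hahn \cite{Hahn} and Mazurkiewicz \cite{Maz}, that Peano continua are continuous images of $[0,1]$, is a case in point. Dud\'ak and Vejnar \cite[Theorem 4.15]{DV} obtained its Borel measurable version from the proof in \cite{Nadler}. They select covers by small continua with the Arsenin-Kunugui theorem, enlarge these continua to Peano continua, arrange them into nested chains, and intersect the resulting set-valued mappings. Our main purpose is to prove their theorem without these objects. The proof also gives a sharper conclusion.

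\begin{thmx}[with details in Theorem \ref{main}]
A continuous mapping of $[0,1]$ onto a Peano continuum $X$ can be chosen as a Borel measurable, and even $F_\sigma$-measurable, function of $X$.
\end{thmx}

The word ``continuous'' cannot replace ``$F_\sigma$-measurable'' here (Proposition \ref{sharp}). For completeness we also reprove the other two principal results of that paper, \cite[Theorems 3.4 and 5.7]{DV}.

\begin{thmx}[with details in Theorem \ref{cantor}]
A continuous mapping of the Cantor space onto a nonempty compact metrizable space $K$ can be chosen as an $F_\sigma$-measurable function of $K$.
\end{thmx}

\begin{thmx}[with details in Theorem \ref{arcs}]
An arc joining distinct points $x,y$ of a Peano continuum $X$ can be chosen as a Borel measurable function of $(X,x,y)$.
\end{thmx}

The idea for Theorem A is to let the approximating paths leave $X$. They can then be taken from one countable list that serves all continua. At each step we take the first path on the list that is close to the previous one and has small perturbations whose ranges converge to $X$. The latter condition on $X$ is closed by its very definition, which gives measurability. Local connectedness is used once, to show that the next step is always possible. Theorem B follows from the same recursion, and Theorem C follows from Theorem A by a minimization that removes loops.

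Several ingredients are borrowed. The recursion is modelled on the usual proof of the open mapping theorem. Taking the first suitable member of a dense sequence is the device of Kuratowski and Ryll-Nardzewski \cite{KRN}. Linking nearby points by small connected sets is common to the classical proofs of the Hahn-Mazurkiewicz theorem. Removing loops by a minimal choice is the idea of \cite[8.23]{Nadler}, which was made measurable in \cite{DV} by means of a Whitney map.

Two other uniform versions of the Hahn-Mazurkiewicz theorem are related to ours. Couch, Daniel and McNicholl \cite{CDM} compute a parametrization of a Euclidean Peano continuum from a name of the set together with a local connectivity operator. Banakh, Martyniuk, Nowak and Strobin \cite{BMNS} control the modulus of continuity of a parametrization by the sizes of covers by small connected sets. We use neither result.

\section{Preliminaries}

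Let $I=[0,1]$, $Q=I^{\N}$ and $\C=\{0,1\}^{\N}$. On the Hilbert cube $Q$ we use the metric $d(x,y)=\sum_{i\geq1}3^{-i}|x_i-y_i|$. Then $\diam Q<1$ and the open balls $B(x,r)$ are convex. Hence $Q$ is locally path connected, and its connected open subsets are path connected.

We write $\K(Q)$ for the space of nonempty compact subsets of $Q$ with the Hausdorff metric $d_H$, which induces the Vietoris topology. A continuum is a nonempty compact connected metrizable space, and a Peano continuum is a locally connected one. The Peano continua contained in $Q$ form the subspace $\LC(Q)$ of $\K(Q)$.

The spaces $C(I,Q)$ and $C(\C,Q)$ of continuous mappings carry the supremum metric $\varrho$, in which they are complete and separable. Members of $C(I,Q)$ are called paths. The Hausdorff distance between the ranges of $f$ and $g$ is at most $\varrho(f,g)$, so the range of a mapping depends continuously on the mapping.

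A mapping between metric spaces is $F_\sigma$-measurable if preimages of open sets are $F_\sigma$ in its domain. Such a mapping is Borel measurable.

\section{Peano continua as images of the interval in a Borel measurable way}\label{sec:main}

This section contains the whole proof of Theorem A. For a path $g$ and $\eps>0$, define a closed subset of $\K(Q)$ by
\[
\F(g,\eps)=\overline{\{h(I)\,;\ h\in C(I,Q),\ \varrho(h,g)<\eps\}}.
\]
Note that $X\in\F(g,\eps)$ implies $d_H(g(I),X)\leq\eps$. Lemma \ref{key} is a converse for Peano continua.

\begin{lemma}\label{tour}
Let $K\subseteq Q$ be a continuum, $x,y\in K$ and $\eta>0$. There is a path $p$ from $x$ to $y$ with $d_H(p(I),K)<\eta$.
\end{lemma}

\begin{proof}
The set $W=\bigcup_{z\in K}B(z,\eta)$ is open and connected, hence path connected. Cover $K$ by finitely many of these balls, and let $p$ be a path in $W$ from $x$ to $y$ that visits all their centres.
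\end{proof}

\begin{lemma}\label{key}
For every $X\in\LC(Q)$ and $\eps>0$ there is $\delta>0$ such that $X\in\F(g,\eps)$ for every path $g$ with $d_H(g(I),X)<\delta$.
\end{lemma}

\begin{proof}
Cover $X$ by connected, relatively open sets of diameter less than $\eps/2$. Using a Lebesgue number of this cover and taking closures, we find $\delta\in(0,\eps/6)$ such that, for each $x\in X$, the set $X\cap B(x,3\delta)$ lies in a continuum $K(x)\subseteq X$ of diameter less than $\eps/2$.

Suppose that $d_H(g(I),X)<\delta$. Choose $0=t_0<\dots<t_m=1$ so that the intervals $J_i=[t_{i-1},t_i]$ satisfy $\diam g(J_i)<\delta$, and choose $x_0,\dots,x_m\in X$ with $d(x_i,g(t_i))<\delta$. For $1\leq i\leq m$ we have $g(J_i)\subseteq B(x_i,2\delta)$. Therefore $K_i=K(x_i)$ contains every point of $X$ at distance less than $\delta$ from $g(J_i)$. In particular,
\[
x_{i-1},x_i\in K_i\qquad\text{and}\qquad K_1\cup\dots\cup K_m=X.
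\]

Let $0<\eta<\delta$. By Lemma \ref{tour}, we can define $h$ on each $J_i$ so that it runs continuously from $x_{i-1}$ to $x_i$ and $d_H(h(J_i),K_i)<\eta$. Then $h$ is a path with $d_H(h(I),X)<\eta$. For $t\in J_i$,
\[
d(h(t),g(t))\leq d(h(t),x_i)+d(x_i,g(t))<(\eta+\eps/2)+2\delta<\eps,
\]
so $\varrho(h,g)<\eps$. As $\eta$ can be arbitrarily small, $X\in\F(g,\eps)$.
\end{proof}

\begin{theorem}\label{main}
There is an $F_\sigma$-measurable, hence Borel measurable, mapping $\Phi\colon\LC(Q)\to C(I,Q)$ such that $\Phi(X)(I)=X$ for every $X\in\LC(Q)$.
\end{theorem}

\begin{proof}
Fix distinct paths $g_1,g_2,\dots$ that are dense in $C(I,Q)$. For $X\in\LC(Q)$ we choose paths $\Phi_0(X),\Phi_1(X),\dots$ from this list so that
\begin{equation}\label{inv}
X\in\F(\Phi_n(X),2^{-n}).
\end{equation}
Put $\Phi_0(X)=g_1$. Any two paths are at distance less than $1$, so \eqref{inv} holds for $n=0$ by Lemma \ref{tour}. Given $\Phi_n(X)$, let $\Phi_{n+1}(X)$ be the first $g_k$ such that
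\begin{equation}\label{rule}
\varrho(g_k,\Phi_n(X))<2^{-n}\qquad\text{and}\qquad X\in\F(g_k,2^{-n-1}).
\end{equation}
To see that there is one, take $\delta$ from Lemma \ref{key} for $X$ and $\eps=2^{-n-1}$. The paths $g$ with $\varrho(g,\Phi_n(X))<2^{-n}$ and $d_H(g(I),X)<\delta$ form an open set, which is nonempty by \eqref{inv}. This set contains some $g_k$, and that $g_k$ satisfies \eqref{rule}.

By \eqref{rule}, the paths $\Phi_n(X)$ converge to a path $\Phi(X)$, and $\varrho(\Phi_n(X),\Phi(X))\leq2^{1-n}$. By \eqref{inv}, their ranges converge to $X$. Hence $\Phi(X)(I)=X$.

It remains to check measurability. We show by induction on $n$ that the sets $S_{n,k}=\{X\,;\ \Phi_n(X)=g_k\}$ are $F_\sigma$ in $\LC(Q)$. This is trivial for $n=0$. For $X\in S_{n,j}$, rule \eqref{rule} selects the least $k$ in the fixed set $\{k\,;\ \varrho(g_k,g_j)<2^{-n}\}$ for which $X$ belongs to the closed set $\F(g_k,2^{-n-1})$. Thus $S_{n+1,k}\cap S_{n,j}$ is the intersection of $S_{n,j}$ with a difference of two closed sets, so it is $F_\sigma$. Taking the union over $j$ completes the induction.

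Finally, $\Phi(X)$ lies in an open set $U$ if and only if, for some $n$, the closed ball of radius $2^{1-n}$ about $\Phi_n(X)$ is contained in $U$. Hence $\Phi^{-1}(U)$ is a union of some of the countably many sets $S_{n,k}$, and so it is $F_\sigma$.
\end{proof}

A standard example shows that the Borel class in Theorem \ref{main} cannot be lowered.

\begin{proposition}\label{sharp}
No continuous mapping $\Phi\colon\LC(Q)\to C(I,Q)$ satisfies $\Phi(X)(I)=X$ for all $X\in\LC(Q)$.
\end{proposition}

\begin{proof}
Regard $I^2$ as a face of $Q$. The combs $X_n=(I\times\{0\})\cup(\{0,\frac1n,\dots,1\}\times I)$ converge to $I^2$ in $\LC(Q)$. A path onto $X_n$ visits two of the $n+1$ tips $(i/n,1)$ at times at most $1/n$ apart, and it meets $I\times\{0\}$ between these times. So the paths $\Phi(X_n)$ are not equicontinuous and cannot converge uniformly.
\end{proof}

\section{Compacta as images of the Cantor space by the same recursion}

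For $g\in C(\C,Q)$, define $\F(g,\eps)$ as in Section \ref{sec:main}, with $\C$ in place of $I$.

\begin{lemma}\label{keycantor}
If $K\in\K(Q)$, $g\in C(\C,Q)$ and $d_H(g(\C),K)<\eps/2$, then $K\in\F(g,\eps)$.
\end{lemma}

\begin{proof}
Partition $\C$ into nonempty clopen sets $J_1,\dots,J_m$ with $\diam g(J_i)<\eps/2$. The compact sets $K_i=\{x\in K\,;\ \dist(x,g(J_i))\leq\eps/2\}$ are nonempty and cover $K$. Given $\eta>0$, choose finite sets $F_i\subseteq K_i$ with $d_H(F_i,K_i)<\eta$. Split $J_i$ into $|F_i|$ nonempty clopen sets to obtain a locally constant mapping $h$ with $h(J_i)=F_i$ for all $i$. Then $\varrho(h,g)<\eps$ and $d_H(h(\C),K)<\eta$.
\end{proof}

\begin{theorem}\label{cantor}
There is an $F_\sigma$-measurable mapping $T\colon\K(Q)\to C(\C,Q)$ such that $T(K)(\C)=K$ for every $K\in\K(Q)$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $\C$, $\K(Q)$ and Lemma \ref{keycantor} in place of $I$, $\LC(Q)$ and Lemma \ref{key}. Condition \eqref{inv} holds for $n=0$ because nonempty finite sets are continuous images of $\C$ and are dense in $\K(Q)$.
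\end{proof}

\section{Joining two points by an arc in a Borel measurable way}

A path is called monotone if the preimage of each point of its range is an interval. In this section only, we use two classical results. The first is \cite[8.22]{Nadler}: the range of a nonconstant monotone path is an arc. The second is the following case of the Arsenin-Kunugui theorem \cite[Theorem 35.46]{Kechris}.

\begin{theorem*}
Let $Z$ and $Y$ be Polish spaces, and let $N\subseteq Z\times Y$ be a Borel set whose sections $N_z$, $z\in Z$, are nonempty and compact. Then there is a Borel measurable mapping $G\colon Z\to Y$ with $G(z)\in N_z$ for all $z\in Z$.
\end{theorem*}

Let $Z=\{(f,x,y)\in C(I,Q)\times Q\times Q\,;\ x,y\in f(I)\}$. This set is closed in the product, so it is a Polish space.

\begin{lemma}\label{loops}
There is a Borel measurable mapping $G\colon Z\to C(I,Q)$ such that, for all $(f,x,y)\in Z$, the path $g=G(f,x,y)$ is monotone and
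\begin{equation}\label{ends}
g(I)\subseteq f(I),\qquad \{g(0),g(1)\}=\{x,y\}.
\end{equation}
\end{lemma}

\begin{proof}
For $z=(f,x,y)\in Z$, let $M_z$ be the set of paths $g$ that satisfy \eqref{ends} and
\begin{equation}\label{osc}
\diam g(J)\leq\diam f(J)\quad\text{for every closed interval }J\subseteq I.
\end{equation}
The set $M=\{(z,g)\,;\ g\in M_z\}$ is closed in $Z\times C(I,Q)$. Each $M_z$ is nonempty: take $a\leq b$ with $\{f(a),f(b)\}=\{x,y\}$, and let $g$ agree with $f$ on $[a,b]$ and be constant on $[0,a]$ and on $[b,1]$.

Let $J_1,J_2,\dots$ list the nondegenerate closed subintervals of $I$ with rational end-points, and define a continuous function on $C(I,Q)$ by
\[
E(g)=\sum_{k\geq1}2^{-k}\diam g(J_k).
\]
If $z_n\to z$ and $g_n\in M_{z_n}$, then the paths $g_n$ are equicontinuous by \eqref{osc}. By the Arzel\`a-Ascoli theorem a subsequence converges, and its limit lies in $M_z$. Consequently each $M_z$ is compact, and the function $\mu(z)=\min\{E(g)\,;\ g\in M_z\}$ is lower semicontinuous. The set $N=\{(z,g)\in M\,;\ E(g)=\mu(z)\}$ is therefore Borel and has nonempty compact sections. Let $G$ be given by the Arsenin-Kunugui theorem.

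To see that $g=G(z)$ is monotone, suppose that $a<b$ and $g(a)=g(b)$. Let $h$ be the path equal to $g(a)$ on $[a,b]$ and to $g$ elsewhere. For every closed interval $J\subseteq I$, the set $h(J)$ is a singleton if $J\subseteq[a,b]$, and it is a subset of $g(J)$ otherwise. Hence $h\in M_z$, and each term of $E(h)$ is at most the corresponding term of $E(g)$. By minimality the terms are equal. So $g$ is constant on every $J_k\subseteq[a,b]$, and thus on $[a,b]$.
\end{proof}

\begin{theorem}\label{arcs}
Let $\mathcal D$ be the set of triples $(X,x,y)\in\LC(Q)\times Q\times Q$ in which $x$ and $y$ are distinct points of $X$. There is a Borel measurable mapping $A\colon\mathcal D\to\K(Q)$ such that $A(X,x,y)$ is always an arc in $X$ with end-points $x$ and $y$.
\end{theorem}

\begin{proof}
Take $\Phi$ from Theorem \ref{main} and $G$ from Lemma \ref{loops}. Put $A(X,x,y)=g(I)$, where $g=G(\Phi(X),x,y)$. The mapping $A$ is Borel measurable. Since $g$ is monotone and nonconstant, $g(I)$ is an arc, and it lies in $X$ by \eqref{ends}. The set $g^{-1}(g(0))$ is an interval containing $0$, so its complement in $I$ is connected. Hence $g(I)\setminus\{g(0)\}$ is connected, which means that $g(0)$ is an end-point of the arc. The same argument applies to $g(1)$.
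\end{proof}

\begin{thebibliography}{BMNS}

\bibitem[BMNS]{BMNS}
T.~Banakh, T.~Martyniuk, M.~Nowak and F.~Strobin, \emph{A controlled Hahn-Mazurkiewicz theorem and its applications}, arXiv:2305.17200 (2023).

\bibitem[CDM]{CDM}
P.~J. Couch, B.~D. Daniel and T.~H. McNicholl, \emph{Computing space-filling curves}, Theory Comput. Syst. 50 (2012), 370--386.

\bibitem[DV]{DV}
J.~Dud\'ak and B.~Vejnar, \emph{Borel measurable Hahn-Mazurkiewicz theorem}, arXiv:2211.16476 (2022).

\bibitem[Hah]{Hahn}
H.~Hahn, \emph{Mengentheoretische Charakterisierung der stetigen Kurve}, Sitzungsber. Akad. Wiss. Wien 123 (1914), 2433--2489.

\bibitem[Kec]{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KRN]{KRN}
K.~Kuratowski and C.~Ryll-Nardzewski, \emph{A general theorem on selectors}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 397--403.

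\bibitem[Maz]{Maz}
S.~Mazurkiewicz, \emph{Sur les lignes de Jordan}, Fund. Math. 1 (1920), 166--209.

\bibitem[Nad]{Nadler}
S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\end{thebibliography}
\end{document}
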